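# Slow time behavior of the semidiscrete Perona-Malik scheme in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the semidiscrete Perona-Malik scheme on a grid of size $1/n$, in any space dimension, for times of order $n$.

For initial data uniformly close to a piecewise constant image, we prove convergence to a region merging evolution. The convergence is uniform in space and global in time, and it follows from a Hölder stability estimate whose constants do not depend on the grid. Arbitrary noise of small fixed amplitude $\sigma$ is removed in a slow time of order $\sigma^2$, while all edges survive.

For *arbitrary* bounded data, we prove that solutions are compact at every positive slow time, and that all limit points are piecewise constant, with a sharp bound on their jump set.

In the plane one pixel can change the limit without changing the initial energy. Our convergence proof is therefore based on a rigidity estimate for plateaus, instead of Gamma-convergence.

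**Mathematics Subject Classification 2020:** 35K55, 35B40, 65M12, 94A08.

**Key words:** Perona-Malik equation, semidiscrete scheme, forward-backward parabolic equation, region merging, Caccioppoli partitions.

## 1 Introduction

The Perona-Malik equation in the cube $Q=(0,1)^d$ is
$$u_t=\operatorname{div}\left(\frac{\nabla u}{1+|\nabla u|^2}\right),\tag{1.1}$$
with Neumann boundary conditions. It was proposed in [15], with $d=2$, as a way of smoothing an image without blurring its edges. The algorithm of [15] treats the coordinate directions separately. With continuous time and grid size $1/n$, it reads
$$v_n'=\sum_{l=1}^d D_l^{-1/n}\left[\frac{D_l^{1/n}v_n}{1+|D_l^{1/n}v_n|^2}\right],\tag{1.2}$$
where $D_l^{\pm1/n}$ are the difference quotients in direction $l$. This scheme is the subject of the present paper.

Equation (1.1) is backward parabolic in the direction of $\nabla u$ wherever $|\nabla u|>1$. In computations, however, the scheme removes noise, keeps edges in place, and produces piecewise constant images whose regions slowly merge. This discrepancy is known as the Perona-Malik paradox [13]. An explanation calls for estimates on (1.2) that are uniform in $n$.

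Following [4], one distinguishes three time scales.

- *Fast time*, of order $o(1)$, when steep slopes break into steps.
- *Standard time*, of order 1, when gentle slopes diffuse. For $d=1$ see [6, 11, 12], and see [9] for a threshold depending on $n$.
- *Slow time*, of order $n$, when plateaus change their heights and collide.

In dimension one, G. Bellettini, M. Novaga and M. Paolini [5] found the slow time limit up to the first collision. M. Colombo and M. Gobbino [8] proved convergence for all times, and asked whether similar results hold in higher dimension.

Much less is known for $d\ge2$, which is the case relevant to images. S. Esedoḡlu [10] proved restricted comparison principles in the plane, and derived some stability properties from them. The Gamma-limits of rescaled energies were computed in [14] and, for a different regularization, in [3]. The compactness theorems for the evolutions in the literature are one dimensional, as discussed in [7, 12].

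The methods of [8] do not extend to $d\geq 2$. They rely on the monotonicity of the total variation and on the fact that new discrete jumps cannot appear, and neither tool is available. Moreover, two colliding plateaus are now separated by about $n^{d-1}$ discrete jumps, which need not close simultaneously.

In this paper we answer the question of [8] in every dimension. Near a piecewise constant image, the rescaled solutions follow the system
$$m_i\,a_i'=\sum_{j}\frac{\omega_{ij}}{a_j-a_i}\tag{1.3}$$
through all collisions (Theorem 3.1). Here $a_i$ is the gray level of the $i$-th region, $m_i$ is its volume, and $\omega_{ij}$ is an anisotropic area of the interface with the $j$-th region. System (1.3) has the form of the "stabilized inverse diffusion equations", introduced for image segmentation by I. Pollak, A. S. Willsky and H. Krim [16].

We assume nothing about the energy or the discrete gradient of the data. This allows us to treat noise of fixed amplitude, for which the scheme may start in the backward regime at every pixel (Theorem 3.2). We also show that every bounded sequence of data has become piecewise constant at any positive slow time (Theorem 3.3).

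The main idea is the following. If the oscillation on a plateau is of order $\gamma$, then the flux between two of its pixels is at least of order $1/\gamma$, unless their values are almost equal. This is true in both the forward and the backward regime. A trace inequality shows that these fluxes dominate the pull of the surrounding regions, as long as the jumps towards them are much larger than $\gamma$. The mechanism resembles calibrability in the total variation flow [2]. When an outer jump becomes comparable with $\gamma$, we unite the two plateaus and multiply $\gamma$ by a constant. Thus we never have to describe how an interface closes.

Some questions are left open. For arbitrary data we obtain compactness at each time, but neither equicontinuity in time nor a limit equation. We also do not treat the standard time, or isotropic discretizations of (1.1).

Section 2 contains the definitions, and Section 3 the statements of the main results. The tools are described in Section 4, and everything is proved in Section 5.

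## 2 Notation and definitions

### 2.1 Functional spaces

*Continuous setting.* We call *piecewise constant* a function $v\in SBV(Q)\cap L^\infty(Q)$ such that $\nabla v=0$ almost everywhere and
$$P(v):=\int_{J_v}|\nu|_1\,d\mathcal H^{d-1}<+\infty .$$
Here $J_v$ is the jump set, $\nu$ is its unit normal, and $|\nu|_1=\sum_l|\nu_l|$. We need the following result (see [1, Theorems 4.25 and 5.22]).

**Theorem A (Compactness and semicontinuity).** *Let $v_n$ be piecewise constant, with $\|v_n\|_\infty+P(v_n)$ bounded. Then $\{v_n\}$ is relatively compact in $L^2(Q)$. If $v_n\to v$, then $v$ is piecewise constant and $P(v)\le\liminf P(v_n)$.*

A *Lipschitz partition* is a family of disjoint connected open sets $\Omega_1,\dots,\Omega_k\subseteq Q$, with Lipschitz boundary, whose closures cover $Q$. We set
$$m_i:=|\Omega_i|,\qquad \omega_{ij}:=\int_{\partial\Omega_i\cap\partial\Omega_j}|\nu|_1\,d\mathcal H^{d-1}\quad(i\ne j).$$
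Two indices are *adjacent* if $\omega_{ij}>0$. The resulting graph is connected because $Q$ is.

*Discrete setting.* For $n\ge2$ we divide $Q$ into $n^d$ equal cubes. Their centers are the *pixels*, and they form the set $Q_n$. Functions on $Q_n$ are regarded as functions on $Q$ that are constant in each cube.

A *bond* is a pair $e=\{x,y\}$ of pixels with $|x-y|=1/n$. In this case we write $x\sim y$ and $|\delta_ew|:=|w(x)-w(y)|$. Paths and connectedness refer to this graph.

Let $V\subseteq Q_n$. We denote by $\partial V$ the set of bonds with exactly one endpoint in $V$, and by $b_V(x)$ the number of these bonds that contain $x$. We write $|V|$ for the cardinality, and $\overline w_V$ for the average of $w$ on $V$. We also set
$$\operatorname{osc}_Vw:=\max_Vw-\min_Vw,\qquad TV_V(w):=\sum_{e\subseteq V}|\delta_ew|,\qquad \eta_n:=\Big(\frac{\log n}{n}\Big)^{1/2}.$$

**Definition 2.1 (Digitizations).** Let $R\ge1$. An *$R$-admissible digitization* of a Lipschitz partition is a decomposition of $Q_n$ into disjoint sets $V_1,\dots,V_k,Z$ with the following properties.

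- (D1) The Hausdorff distance between $V_i$ and $\Omega_i$ is at most $R/n$.
- (D2) Any $x,y\in V_i$ are joined by a path in $V_i$ with at most $Rn|x-y|$ steps.
- (D3) $|Z|\le R$, and $Z=\emptyset$ if $d=1$.
- (D4) If $i\neq j$ and $\omega_{ij}=0$, then $V_i$ and $V_j$ are joined neither by a bond, nor by a path whose intermediate pixels lie in $Z$.

If $N_{ij}$ is the number of bonds between $V_i$ and $V_j$, the *surface error* is
$$\varepsilon_n:=\max_{i\ne j}|n^{1-d}N_{ij}-\omega_{ij}|.$$

The set $Z$ accounts for a few exceptional pixels, such as those cut off by a sharp corner.

For a rectangular array of boxes, taken half-open, we can assign each pixel to the box containing it. For large $n$ this is admissible, with $\varepsilon_n=O(1/n)$. In particular, every digital image of fixed resolution is covered. The next result deals with curved interfaces.

**Proposition 2.2.** *Assume that $\overline\Omega_i\cap\overline\Omega_j=\emptyset$ whenever $i\ne j$ and $\omega_{ij}=0$. Then, for some $R$ and all large $n$, there exist $R$-admissible digitizations with $\varepsilon_n\to0$.*

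### 2.2 The semidiscrete scheme

The rescaled function $u_n(t):=v_n(nt)$ solves
$$u_n'(x,t)=n\sum_{y\sim x}f_n\big(u_n(y,t)-u_n(x,t)\big),\qquad f_n(r):=\frac{r}{n^{-2}+r^2},\tag{2.1}$$
with $u_n(0)=u_{0n}$. Summing only over neighbors in $Q_n$ encodes the Neumann condition.

Since $f_n$ is Lipschitz continuous, there is a unique global solution. Its average is constant, and $\|u_n(t)\|_\infty$ is nonincreasing. Equation (2.1) is the gradient-flow in $L^2(Q)$ of
$$G_n(u):=\frac{n^{1-d}}2\sum_e\log\big(1+n^2|\delta_eu|^2\big).$$

### 2.3 The limit problem

Fix a Lipschitz partition, and suppose that values $a_1,\dots,a_k$ are given at some time $T$. Connect $i$ and $j$ when they are adjacent and $a_i=a_j$. The connected components are called *clusters*. For distinct clusters $S$ and $S'$ we set
$$m_S:=\sum_{i\in S}m_i,\qquad \omega_{SS'}:=\sum_{i\in S,\,j\in S'}\omega_{ij}.$$

If there is only one cluster, the evolution is stationary. Otherwise the common values $a_S$ evolve according to
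$$m_S\,a_S'=\sum_{S':\,\omega_{SS'}>0}\frac{\omega_{SS'}}{a_{S'}-a_S}.\tag{2.2}$$
Let $[T,T')$ be the maximal interval of existence, and let $J(t)$ be the minimum of $|a_S(t)-a_{S'}(t)|$ over adjacent clusters.

**Proposition 2.3.** *The time $T'$ is finite, and $\max_i|a_i(t)|$ is nonincreasing. There exist $C,L\ge1$, depending on the solution, such that*
$$|a(t)-a(s)|\le C|t-s|^{1/4}\qquad\forall s,t\in[T,T'),\tag{2.3}$$
*and such that, for $0<\tau<\min\{1,T'-T\}$,*
$$\min_{[T,T'-\tau]}J\ge\frac{\tau^L}{C},\qquad \int_T^{T'-\tau}\frac{dt}{J(t)^2}\le C+L\log\frac1\tau.\tag{2.4}$$

By (2.3) the solution has a limit at $T'$. By maximality, two adjacent clusters have the same value there. We then form the new clusters and start again. After at most $k-1$ collision times one cluster is left. This defines the *solution of the limit problem* for all times.

## 3 Main results

Our first result compares the scheme with the limit problem. Given a digitization and a solution $a(t)$ of the limit problem, we set
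$$E_n(t):=\max_{i}\max_{x\in V_i}|u_n(x,t)-a_i(t)|.$$

**Theorem 3.1 (Global-in-time convergence and stability).** *Let $d\ge1$. Fix a Lipschitz partition, a solution $a:[0,+\infty)\to\mathbb R^k$ of the limit problem, and constants $R\geq1$ and $M\ge\max_i|a_i(0)|$.*

*Then there exist $C>0$ and $\theta>0$ with the following property. For every $n\geq2$, every $R$-admissible digitization, and every initial datum with $\|u_{0n}\|_\infty\le M$, we have*
$$\sup_{t\ge0}E_n(t)\le C\left(E_n(0)+\varepsilon_n+\frac1n\right)^\theta.\tag{3.1}$$

In particular, if $E_n(0)\to0$ and $\varepsilon_n\to0$, then $u_n(t)\to\sum_ia_i(t)\chi_{\Omega_i}$ in $L^2(Q)$, uniformly for $t\ge0$.

For $d=1$ this contains the main theorem of [8], whose assumptions imply $E_n(0)\to0$. Since (3.1) holds for all times, it is also a stability estimate for the unscaled scheme (1.2).

In the second result the perturbation does not vanish as $n\to+\infty$.

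**Theorem 3.2 (Noise of fixed amplitude).** *Fix a Lipschitz partition and a sequence of $R$-admissible digitizations with $\varepsilon_n\to0$. There exist constants $C_0$ and $C$, depending only on the partition and on $R$, for which the following holds.*

*Let $a^0\in\mathbb R^k$ and $\sigma>0$, and set $t_\sigma:=C_0\sigma^2$. Let $u_{0n}$ be equi-bounded data such that $|u_{0n}-a_i^0|\le\sigma$ on $V_i$ for every $i$.*

1. *(Removal of noise) For large $n$ we have $\operatorname{osc}_{V_i}u_n(t)\le C\eta_n$ for every $i$ and every $t\ge t_\sigma$.*

2. *(Convergence) Every subsequence has a further subsequence along which*
$$\sup_{t\ge t_\sigma}\max_i\max_{x\in V_i}|u_n(x,t)-b_i(t)|\to0,$$
*where $b$ is a solution of the limit problem on $[t_\sigma,+\infty)$.*

3. *(Preservation of edges) Assume that $|a_i^0-a_j^0|\ge J_0\ge C\sigma$ for all adjacent $i,j$. Then, for large $n$, the jump across every bond between $V_i$ and $V_j$ is at least $J_0/2$ throughout $[0,t_\sigma]$. If moreover the average of $u_{0n}$ on $V_i$ tends to $a_i^0$, then*
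$$|b_i(t_\sigma)-a_i^0|\le C\sigma^2/J_0.$$

The third result requires no structure of the data.

**Theorem 3.3 (Arbitrary initial data).** *Let $d\ge1$, and assume only that $\|u_{0n}\|_\infty\le M$.*

1. *(Compactness) For every $t>0$, the sequence $\{u_n(t)\}$ is relatively compact in $L^2(Q)$.*

2. *(Structure of limits) Every limit point $v$ of $\{u_n(t)\}$ is piecewise constant, and*
$$\|v\|_2^2+2t\,P(v)\le\limsup_{n\to+\infty}\|u_{0n}\|_2^2.\tag{3.2}$$

3. *(Extinction) For $t\ge512\,dM^2$ we have $\operatorname{osc}_{Q_n}u_n(t)\le512\,d\,\eta_n$.*

Estimate (3.2) is sharp. Solutions $u=\sum_i a_i\chi_{\Omega_i}$ of (2.2) satisfy $\frac{d}{dt}\|u\|_2^2=-2P(u)$, so they give equality before the first collision. Statement (3) shows that nothing happens on time scales slower than $n$.

Finally, we show that (D4) cannot be dropped, and that uniform convergence of the data cannot be replaced by convergence in $L^2$ and in energy.

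**Theorem 3.4 (One pixel changes the limit).** *Let $d=2$, let $A=(0,1/3)^2$ and $B=(1/3,1)^2$, and let $n\ge9$ be a multiple of 3. Let $u_{0n}=10\chi_{A\cup B}$. Let $\widetilde u_{0n}$ be obtained from $u_{0n}$ by giving the value 10 also to the pixel $(\frac13-\frac1{2n},\frac13+\frac1{2n})$.*

*Then $G_n(u_{0n})=G_n(\widetilde u_{0n})$. For small $t>0$, the limit of $u_n(t)$ takes different values in $A$ and $B$. On the other hand, for every $t\in(0,1]$ all limit points of $\widetilde u_n(t)$ are constant in $A\cup B$.*

## 4 Fundamental tools

Geometry enters through the following combination of a trace inequality and a Poincaré inequality.

**Definition 4.1 (Solid sets).** Let $\Lambda\ge1$. A nonempty set $V\subseteq Q_n$ is *$\Lambda$-solid* if
$$\sum_{x\in V}\Big(b_V(x)+\frac1n\Big)|w(x)-\overline w_V|\le\Lambda\,TV_V(w)\qquad\forall w:V\to\mathbb R.\tag{4.1}$$

Given a digitization, a *block* is a connected subset of $Q_n$ that is a union of some of the sets $V_i$ and some pixels of $Z$. A block is *large* if it contains at least one $V_i$. The constants in Propositions 4.2 and 4.4 depend only on the Lipschitz partition and on $R$.

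**Proposition 4.2 (Blocks are solid).** *There exist positive constants $n_0,\varepsilon_0,\Lambda,C$ such that the following holds for every $R$-admissible digitization with $n\ge n_0$ and $\varepsilon_n\le\varepsilon_0$.*

1. *$\big|n^{-d}|V_i|-m_i\big|\le C/n$, and $N_{ij}\ge\omega_{ij}n^{d-1}/2$.*
2. *If $V$ is a large block, then $\{i:V_i\subseteq V\}$ is connected in the adjacency graph, and $|\partial V|\le Cn^{d-1}$.*
3. *Every block is $\Lambda$-solid.*

The second tool says that a solid plateau flattens when the surrounding jumps are large compared with its oscillation. Any number of supercritical bonds, namely bonds with $|\delta_eu_n|>1/n$, is allowed inside the plateau.

**Proposition 4.3 (Rigidity).** *Let $V$ be $\Lambda$-solid, let $K:=128\,d\Lambda$, and let $\gamma\ge K\eta_n$. Assume that $\operatorname{osc}_Vu_n(s)\le\gamma$, and that*
$$|\delta_eu_n(t)|\ge K\gamma\qquad\forall e\in\partial V,\ \forall t\in[s,s').$$
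*Then*
$$\operatorname{osc}_Vu_n(t)\le4\max\Big\{\gamma-\frac{t-s}{K\gamma},\ K\eta_n\Big\}\qquad\forall t\in[s,s'].\tag{4.2}$$

The third tool removes the assumption on the surrounding jumps. It replaces the well preparation result and the discrete Hölder estimate of [8], and it remains valid across collisions.

**Proposition 4.4 (Global-in-time well preparation).** *Consider a digitization as in Proposition 4.2, and let $K:=128\,d\Lambda$. Let $\mathcal P$ be a partition of $Q_n$ into blocks. Let $\eta\ge K\eta_n$, and assume that $\operatorname{osc}_Vu_n(s)\le\eta$ for every $V\in\mathcal P$.*

1. *(Merging) There are times $s=s_0\le\dots\le s_r<s_{r+1}=+\infty$, with $r\le k+R$, and successively coarser partitions into blocks $\mathcal P=\mathcal P_0,\dots,\mathcal P_r$, with the following properties. The oscillation of $u_n(t)$ on each block of $\mathcal P_j$ is at most $C\eta$ for $s_j\le t\le s_{j+1}$. The jump across each bond between distinct blocks of $\mathcal P_j$ is at least $\eta$ for $s_j\le t<s_{j+1}$.*

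2. *(Hölder estimate) For every $x\notin Z$ and every $t\ge s$,*
$$|u_n(x,t)-u_n(x,s)|\le C\big(\eta+\sqrt{t-s}\big).\tag{4.3}$$

3. *(Flattening) For every $V\in\mathcal P$ and every $t\ge s+C\eta^2$, we have $\operatorname{osc}_Vu_n(t)\le C\eta_n$.*

## 5 Proofs

The letters $C$ and $c$ denote positive constants independent of $n$, which may change from line to line. We often write $u$ for $u_n$.

### 5.1 Basic estimates

For every $V\subseteq Q_n$ and $\phi:V\to\mathbb R$, summation by parts in (2.1) gives
$$\begin{aligned}\sum_{x\in V}\phi(x)u'(x)={}&-n\sum_{\{x,y\}\subseteq V,\ x\sim y}(\phi(y)-\phi(x))\,f_n(u(y)-u(x))\\&+n\sum_{x\in V,\ y\notin V,\ x\sim y}\phi(x)\,f_n(u(y)-u(x)).\end{aligned}\tag{5.1}$$
For $r>0$ we have the elementary estimates
$$\frac12\min\Big\{n^2r,\frac1r\Big\}\le f_n(r)\le\frac1r,\qquad \Big|f_n(r)-\frac1r\Big|\le\frac1{2nr^2}.\tag{5.2}$$

#### Proof of Proposition 2.2

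*Sampling.* For almost every $\xi\in(-1/2,1/2)^d$, we can give each pixel $x$ the label $i$ for which $x+\xi/n\in\Omega_i$. For $S\subseteq\{1,\dots,k\}$, let $U_S$ be the set of pixels with label in $S$, and let $\chi_S$ be the characteristic function of $\bigcup_{i\in S}\Omega_i$.

The average of $n^{1-d}|\partial U_S|$ with respect to $\xi$ is
$$\sum_{l=1}^dn\int_{Q\cap(Q-e_l/n)}|\chi_S(z+e_l/n)-\chi_S(z)|\,dz\le P(\chi_S),$$
where $e_1,\dots,e_d$ is the standard basis. We can therefore choose $\xi=\xi_n$ so that
$$\sum_Sn^{1-d}|\partial U_S|\le\sum_SP(\chi_S).$$
Since $\chi_{U_S}\to\chi_S$, semicontinuity gives $\liminf n^{1-d}|\partial U_S|\ge P(\chi_S)$ for each $S$. Hence each term converges.

The number of bonds between the labels $i$ and $j$ is
$$\tfrac12\big(|\partial U_{\{i\}}|+|\partial U_{\{j\}}|-|\partial U_{\{i,j\}}|\big)=n^{d-1}(\omega_{ij}+o(1)).$$

*Good pixels.* Bounded Lipschitz domains are uniform domains. Thus there is $c_0\in(0,1)$ such that any $z,z'\in\Omega_i$ are joined by a curve of length at most $|z-z'|/c_0$, along which the distance from $\partial\Omega_i$ is at least $c_0$ times the arclength to the nearer endpoint.

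Let $\rho:=10d/c_0$. Call a pixel of $\Omega_i$ *deep* if its distance from $\partial\Omega_i$ is at least $\rho/n$. Call a pixel *good* if it is joined to a deep pixel by a path with constant label and at most $\ell$ steps, where $\ell\ge2d\rho$ is a large constant.

The curve between two deep pixels $x,y\in\Omega_i$ stays at distance at least $5d/n$ from $\partial\Omega_i$. The cubes that it meets provide a path with label $i$ and at most $Cn|x-y|$ steps. Its pixels are deep, apart from those within boundedly many steps of the endpoints. So they are all good if $\ell$ is large enough.

At almost every $z\in\partial\Omega_i$ there is a tangent plane. When $n$ exceeds some $n(z)$, every pixel with label $i$ within distance $(\rho+1)/n$ of $z$ is good. Indeed, it suffices to move in a coordinate direction whose component along the inner normal is at least $d^{-1/2}$.

A pixel with label $i$ that is not good lies within $\rho/n$ of $\partial\Omega_i$. The ball of radius $(\rho+1)/n$ around it therefore contains a portion of $\partial\Omega_i$ of measure at least $cn^{1-d}$ on which $n(z)\geq n$. These balls have bounded overlap, and the measure of $\{n(z)\geq n\}$ tends to zero. Hence only $o(n^{d-1})$ pixels are not good.

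*Conclusion.* Erase the labels of the pixels that are not good. In successive rounds, give each unlabeled pixel the label of a labeled neighbor, if it has one. Every pixel is within $C/n$ of a deep one, so this ends after boundedly many rounds.

Let $V_i$ be the final set of pixels with label $i$, and let $Z=\emptyset$. Each pixel of $V_i$ is joined in $V_i$ to a deep pixel of $\Omega_i$ in boundedly many steps. This gives (D1) and (D2). For large $n$, (D4) follows from (D1) and the assumption on the closures. Only $o(n^{d-1})$ labels have changed, so $\varepsilon_n\to0$. $\square$

#### Proof of Proposition 4.2

By (D1) we have $|V_i|\le n^d(m_i+C/n)$. Since $\sum_i|V_i|\ge n^d-R$, the corresponding lower bound follows. The bound on $N_{ij}$ holds if $\varepsilon_0$ is small. This proves (1).

The connectedness in (2) follows from (D4). A pixel of $V_i$ with a neighbor in another $V_j$ lies within $(R+1)/n$ of $\partial\Omega_i$. Together with (D3), this gives $|\partial V_i|\le Cn^{d-1}$, and (2) follows.

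It remains to prove (3).

*A single region.* We use the Poincaré and trace inequalities in the connected Lipschitz domain $\Omega_i$, in the following form. If $g\in BV(\Omega_i)$ has average $\overline g$, then for every $h>0$
$$\int_{\Omega_i}|g-\overline g|+\frac1h\int_{\Omega_i\cap\{\operatorname{dist}(\cdot,\partial\Omega_i)<h\}}|g-\overline g|\le C|Dg|(\Omega_i).\tag{5.3}$$

Let $w:V_i\to\mathbb R$. For each grid cube $q$ that meets $\Omega_i$, choose $\pi(q)\in V_i$ within $C/n$ of $q$, and set $g:=w(\pi(q))$ in $q\cap\Omega_i$. By (D2), the pixels associated with two neighboring cubes are joined in $V_i$ by a path of bounded length. Each bond belongs to boundedly many of these paths. Therefore
$$|Dg|(\Omega_i)\le Cn^{1-d}\,TV_{V_i}(w).$$

Let $c_i:=\overline g$. For $n$ large, every $x\in V_i$ is within $C/n$ of a grid cube $q_x\subseteq\Omega_i$. Hence
$$|w(x)-c_i|\le n^d\int_{q_x}|g-c_i|+|w(x)-w(\pi(q_x))|.$$
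The last term is again controlled by the variation along a path of bounded length.

We sum this inequality over all $x\in V_i$ with weight $1/n$, and over the pixels having a neighbor in another $V_j$ with weight $2d$. We then apply (5.3) with $h=C/n$. For the boundedly many neighbors of $Z$ we use $|w(x)-c_i|\le TV_{V_i}(w)$, which holds because $V_i$ is connected. We obtain
$$\sum_{x\in V_i}\Big(b_{V_i}(x)+\frac1n\Big)|w(x)-c_i|\le C\,TV_{V_i}(w).\tag{5.4}$$

*Blocks.* Let $V$ be a large block and $w:V\to\mathbb R$. If $V_i,V_j\subseteq V$, we sum the triangle inequality over the bonds between them. By (5.4) this gives
$$N_{ij}|c_i-c_j|\le C\,TV_V(w).$$
By (1) and (2), all the constants $c_i$ with $V_i\subseteq V$ are thus within $Cn^{1-d}TV_V(w)$ of one of them, which we call $c_*$. For $x\in Z\cap V$ we have $|w(x)-c_*|\le TV_V(w)$.

The total weight $\sum_V(b_V+1/n)$ is at most $Cn^{d-1}$. Hence (4.1) holds with $c_*$ in place of $\overline w_V$, for a suitable constant. This in turn gives $|c_*-\overline w_V|\le Cn^{1-d}TV_V(w)$, and (4.1) follows.

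A block that is not large is connected and has at most $R$ pixels, so it is $(2d+1)R$-solid. $\square$

### 5.2 Hölder continuity of the limit problem

#### Proof of Proposition 2.3

The proof of (2.3) adapts that of [8] to a general graph. A cluster with maximal value cannot go up, and one with minimal value cannot go down. This gives the maximum principle.

Summing over unordered pairs of adjacent clusters, we set
$$W:=\sum\omega_{SS'},\qquad G:=\sum\omega_{SS'}\log|a_S-a_{S'}|,\qquad \rho:=e^{G/W}.$$
We also set $\|a'\|^2:=\sum_Sm_S(a_S')^2$, so that $G'=-\|a'\|^2$.

Let $\omega_*$ be the smallest positive weight. The number $\rho$ is a weighted geometric mean of the jumps, which are bounded. Thus
$$J\le\rho\le CJ^{\omega_*/W}.\tag{5.5}$$

Take adjacent clusters with $a_S-a_{S'}=J$, and sum (2.2) over all clusters whose value is at least $a_S$. The internal terms cancel, and the remaining ones are all negative. Since the total volume is 1, we obtain
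$$\|a'\|\ge\omega_*/J\ge\omega_*/\rho.\tag{5.6}$$
It follows that
$$-(\rho^2)'=\frac2W\rho^2\|a'\|^2\ge c,\qquad -(\rho^{2/3})'=\frac{2}{3W}\rho^{2/3}\|a'\|^2\ge c\|a'\|^{4/3}.$$

The second inequality shows that $a'\in L^{4/3}(T,T')$, which implies (2.3). The first shows that $T'$ is finite and $\rho(t)^2\ge c(T'-t)$. By (5.5), this gives the lower bound on $J$. Finally, by (5.6),
$$\omega_*^2\int_T^{T'-\tau}\frac{dt}{J^2}\le G(T)-W\log\rho(T'-\tau)\le C+\frac W2\log\frac1\tau.\qquad\square$$

### 5.3 Rigidity and well preparation

#### Proof of Proposition 4.3

Let $p$ be the smallest even integer with $p\ge d\log_2n$. Then $p\le5d\log n$ and $|V|^{1/p}\le2$. On $V$ we set
$$v:=u-\overline u_V,\qquad w:=v^{p-1},\qquad y:=\Big(\frac1{|V|}\sum_Vv^p\Big)^{1/p}.$$
We have $\max_V|v|\le2y$, hence $\operatorname{osc}_Vu\le4y$. We also have $y(s)\le\gamma$.

We work in the maximal subinterval of $[s,s')$, starting at $s$, on which $y\le2\gamma$. There all jumps inside $V$ are at most $8\gamma$.

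Since $v'=u'-\overline{u'}_V$, we have $\sum_Vwv'=\sum_V(w-\overline w_V)u'$. We apply (5.1) with $\phi=w-\overline w_V$. The increments of $w$ and $u$ have the same sign, and therefore
$$\frac1p\frac d{dt}\sum_Vv^p\le-n\sum_{e\subseteq V}f_n(|\delta_eu|)\,|\delta_ew|+\frac n{K\gamma}\sum_Vb_V|w-\overline w_V|.\tag{5.7}$$
By (4.1), the last term is at most $n\,TV_V(w)/(32\gamma)$.

Let $r_0:=1/(8\gamma n^2)$. If $r_0\le|\delta_eu|\le8\gamma$, then (5.2) gives $f_n(|\delta_eu|)\ge1/(16\gamma)$. If instead $e=\{x,x'\}$ and $|\delta_eu|<r_0$, then
$$|\delta_ew|\le p\,r_0\big(v(x)^{p-2}+v(x')^{p-2}\big).$$
Each pixel belongs to at most $2d$ bonds, and $\sum_Vv^{p-2}\le|V|y^{p-2}$. Thus
$$\sum_{e\subseteq V}f_n(|\delta_eu|)\,|\delta_ew|\ge\frac1{16\gamma}\Big(TV_V(w)-2dp\,r_0|V|y^{p-2}\Big).$$
When $y>0$, inequality (5.7) becomes
$$|V|y^{p-1}y'\le-\frac n{32\gamma}TV_V(w)+\frac{dp}{64\gamma^2n}|V|y^{p-2}.\tag{5.8}$$

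Since $v$ has average zero, a second use of (4.1) gives
$$|V|y^p=\sum_Vv\,(w-\overline w_V)\le2y\sum_V|w-\overline w_V|\le2y\,\Lambda n\,TV_V(w).$$
Inserting this into (5.8), we find
$$y'\le-\frac1{64\Lambda\gamma}+\frac{5d^2\eta_n^2}{64\gamma^2y}.$$

If $y\ge K\eta_n$, then $\gamma y\ge K^2\eta_n^2$, and hence
$$y'\le-\frac1{128\Lambda\gamma}\le-\frac1{K\gamma}.$$
It follows that
$$y(t)\le\max\Big\{\gamma-\frac{t-s}{K\gamma},\,K\eta_n\Big\}\le\gamma.$$
In particular $y$ never reaches $2\gamma$, so the estimate holds in all of $[s,s']$. This proves (4.2). $\square$

#### Proof of Proposition 4.4

*Merging.* Let $\gamma_j:=(K+8)^j\eta$. Suppose that $s_j$ and $\mathcal P_j$ have been defined, and that the oscillation of $u(s_j)$ on each block of $\mathcal P_j$ is at most $\gamma_j$. This is true for $j=0$.

Let $s_{j+1}$ be the first time $t\geq s_j$ at which some bond between distinct blocks of $\mathcal P_j$ has jump at most $K\gamma_j$. If there is no such time, set $s_{j+1}=+\infty$. By Propositions 4.2 and 4.3, the oscillation on each block is at most $4\gamma_j$ for $s_j\le t\le s_{j+1}$.

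If $s_{j+1}$ is finite, we obtain $\mathcal P_{j+1}$ by uniting the two blocks joined by one such bond. The union is a block, and the oscillation of $u(s_{j+1})$ on it is at most
$$4\gamma_j+K\gamma_j+4\gamma_j=\gamma_{j+1}.$$
Each step reduces the number of blocks, so there are at most $k+R$ steps. In particular $\gamma_j\le C\eta$ for every $j$, and (1) follows.

*Hölder estimate.* A pixel $x\notin Z$ belongs to a large block $V$ of each $\mathcal P_j$. By (5.1) with $\phi=1$, on $(s_j,s_{j+1})$ we have
$$\Big|\frac d{dt}\overline u_V\Big|\le\frac{n|\partial V|}{\eta|V|}\le\frac C\eta,\qquad|u(x)-\overline u_V|\le C\eta.$$
Summing over the boundedly many intervals, we obtain
$$|u(x,t)-u(x,s)|\le C\Big(\eta+\frac{t-s}\eta\Big).$$
The assumptions remain true if $\eta$ is replaced by $\eta+\sqrt{t-s}$. This choice gives (4.3).

*Flattening.* Let $j$ be the first index with $s_{j+1}-s_j>K\gamma_j^2$. It exists because $s_{r+1}=+\infty$. The time $t_*:=s_j+K\gamma_j^2$ satisfies $t_*\le s+C\eta^2$.

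By (4.2), the oscillation of $u(t_*)$ is at most $4K\eta_n$ on the blocks of $\mathcal P_j$, and hence on those of $\mathcal P$. We now apply (1) to $\mathcal P$, starting from $t_*$, with $4K\eta_n$ in place of $\eta$. This proves (3). $\square$

### 5.4 Proof of main results

#### Proof of Theorem 3.1

We write $E$ for $E_n$. Let $T$ be either 0 or a collision time of the limit problem. Let $T'$ be the next collision time, or $+\infty$ if there is none. Set
$$\beta:=E(T)+\varepsilon_n+K\eta_n.$$
It is enough to show that
$$\sup_{T\le t<T'}E(t)\le C\beta^{\vartheta}\tag{5.9}$$
for some $\vartheta\in(0,1]$. Indeed $E$ is continuous, there are finitely many collisions, and $\eta_n\le Cn^{-1/4}$. So (3.1) follows by iteration.

Since $E\le2M$, we may assume that $\beta$ is small. Then Proposition 4.2 applies, and $\beta^2\ge1/n$.

For each cluster $S$ at time $T$, the set $V_S:=\bigcup_{i\in S}V_i$ is a block. We apply Proposition 4.4, with $s=T$ and $\eta=2\beta$, to the partition formed by these blocks and by the single pixels of $Z$. Let $C_1\beta$ be the resulting bound on the oscillations.

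*The last interval.* If $T'=+\infty$, there is only one cluster. The oscillation on $Q_n\setminus Z$ is then at most $C_1\beta$ for all $t\ge T$. The average on this set differs by at most $2MRn^{-d}$ from the average on $Q_n$, which is conserved. Hence $E(t)\le C\beta$ for all $t\ge T$.

*Away from the collision.* Let $T'$ be finite, and let $\tau>0$ be small. Consider the largest interval $[T,T_*]\subseteq[T,T'-\tau]$ on which
$$E(t)+C_1\beta\le J(t)/4.\tag{5.10}$$
For small $\beta$, this inequality is strict at $t=T$.

On this interval, no block of the current partition $\mathcal P_j$ contains two of the sets $V_S$. Otherwise, by Proposition 4.2(2), it would contain two adjacent ones. Its oscillation would then be at least $J-2E>C_1\beta$.

Let $W_S(t)$ be the current block containing $V_S$, and let $b_S(t)$ be the average of $u(t)$ on it. Between the merging times $s_j$ we have
$$n^{-d}|W_S|\,b_S'=n^{1-d}\sum_{x\in W_S,\ y\notin W_S,\ x\sim y}f_n(u(y)-u(x)),\tag{5.11}$$
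and $n^{-d}|W_S|=m_S+O(1/n)$.

At most $2dR$ bonds in this sum meet $Z$, and they occur only when $d\ge2$. Their jumps are at least $2\beta$, so they contribute at most $C/(n\beta)\le C\beta$.

By (D4), the other bonds are exactly those between $V_S$ and the sets $V_{S'}$ with $\omega_{SS'}>0$. For each such $S'$ there are $n^{d-1}(\omega_{SS'}+O(\beta))$ of them. On each of them, $u(y)-u(x)$ differs from $a_{S'}-a_S$ by at most $2E\le J/2$. By (5.2),
$$\Big|f_n(u(y)-u(x))-\frac1{a_{S'}-a_S}\Big|\le C\,\frac{E+\beta}{J^2}.$$
Comparing (5.11) with (2.2), and using $J\le2M$, we get
$$|b_S'-a_S'|\le C\,\frac{E+\beta}{J^2}.$$

We have $|u-b_S|\le C_1\beta$ on $V_S$. Moreover $b_S$ jumps by at most $C\beta$ at each of the boundedly many merging times. Integration yields
$$E(t)+\beta\le C\beta+C\int_T^t\frac{E(t')+\beta}{J(t')^2}\,dt'\qquad\forall t\in[T,T_*].$$
By Gronwall's lemma and (2.4), there is $L_1\ge L$ such that
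$$E+\beta\le C\beta\tau^{-L_1}\qquad\text{on }[T,T_*].$$
The constants $C$ and $L_1$ do not depend on $\beta$ or $\tau$.

We choose $\tau:=\beta^{1/(4L_1)}$. On $[T,T_*]$ we then have
$$E+C_1\beta\le C\beta^{3/4},\qquad J\ge c\beta^{1/4}.$$
For small $\beta$, inequality (5.10) is therefore strict at $T_*$. Hence $T_*=T'-\tau$.

*Across the collision.* At time $T'-\tau$ the oscillation on each $V_S$ is at most $C_1\beta$. We apply (4.3) from that time, together with (2.3). For $t\in[T'-\tau,T']$ we obtain
$$E(t)\le C\big(\beta^{3/4}+\beta+\tau^{1/2}+\tau^{1/4}\big)\le C\beta^{1/(16L_1)}.$$
This proves (5.9). $\square$

#### Proof of Theorem 3.2

For large $n$ we apply Proposition 4.4, with $s=0$ and $\eta=2\sigma$, to the partition formed by the sets $V_i$ and the single pixels of $Z$. Its third statement gives (1) and determines $C_0$.

Along a subsequence, the averages of $u_n(t_\sigma)$ on the sets $V_i$ converge to some values $b_i(t_\sigma)$. By (1), the convergence is uniform on $V_i$. Theorem 3.1, started at time $t_\sigma$, gives (2).

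We turn to (3). By (4.3),
$$|u_n(x,t)-a_i^0|\le C\sigma\qquad\forall x\in V_i,\ \forall t\in[0,t_\sigma].$$
If $J_0/\sigma$ is large enough, the jumps between adjacent regions remain at least $J_0/2$ on this interval. Since the oscillation on blocks is at most $C\sigma$, no block contains two of the sets $V_i$ up to time $t_\sigma$.

By (5.11), the average on the block containing $V_i$ has speed at most $C/J_0+C/(n\sigma)$. This average differs by $O(n^{-d})$ from the average on $V_i$. Hence the latter changes by at most $Ct_\sigma/J_0+o(1)$ during $[0,t_\sigma]$. $\square$

#### Proof of Theorem 3.3

*Energy decay.* From (5.1) we obtain
$$-\frac12\frac d{dt}\|u_n\|_2^2=n^{1-d}\sum_e\frac{y_e}{1+y_e},\qquad y_e:=n^2|\delta_eu_n|^2\le4M^2n^2.$$
Since $\log(1+y)\le y$, we have
$$\log(1+y)\le\big(1+\log(1+y)\big)\frac y{1+y}\qquad\forall y\geq0.$$
Let $\kappa_n:=\frac12\big(1+\log(1+4M^2n^2)\big)$. We may assume $M>0$, so that $\kappa_n/\log n\to1$. The last two formulas give
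$$G_n(u_n)\le-\frac{\kappa_n}2\frac d{dt}\|u_n\|_2^2.$$
The energy is nonincreasing, and therefore
$$\|u_n(t)\|_2^2+\frac{2t}{\kappa_n}G_n(u_n(t))\le\|u_{0n}\|_2^2.\tag{5.12}$$

*Compactness and structure.* Fix $t>0$ and $\alpha\in(0,1/2)$. By (5.12), the number $g_n:=G_n(u_n(t))$ is $O(\log n)$. As is customary for discrete free discontinuity energies (see [14]), we sort the bonds by the size of the jump of $u_n(t)$.

- The number of bonds with $|\delta_eu_n|>n^{-\alpha}$ is at most $n^{d-1}g_n/((1-\alpha)\log n)$.
- The bonds with $1/n<|\delta_eu_n|\le n^{-\alpha}$ are at most $Cn^{d-1}g_n$ in number. Their jumps add up to at most $Cn^{d-1-\alpha}g_n$.
- The remaining bonds satisfy $\sum|\delta_eu_n|^2\le4n^{d-3}g_n$. By the Cauchy-Schwarz inequality, their jumps add up to at most $Cn^{d-1}(g_n/n)^{1/2}$.

Let $q:=n^{-\alpha/2}$, and for $\xi\in[0,1]$ consider
$$w_n:=q\left\lfloor u_n(t)/q+\xi\right\rfloor.$$
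Then $\|w_n-u_n(t)\|_\infty\le q$. For each bond $e$, the set of $\xi$ for which $w_n$ jumps across $e$ has measure at most $|\delta_eu_n|/q$. We can therefore choose $\xi$ so that only $o(n^{d-1})$ bonds of the last two classes carry a jump of $w_n$. For this choice,
$$P(w_n)\le\frac{g_n}{(1-\alpha)\log n}+o(1).$$

By Theorem A, the sequence $\{w_n\}$ is relatively compact, with piecewise constant limit points. The same is then true of $\{u_n(t)\}$. If $v$ is a limit point, semicontinuity and (5.12) give
$$\|v\|_2^2+2t(1-\alpha)P(v)\le\limsup_{n\to+\infty}\|u_{0n}\|_2^2.$$
Letting $\alpha\to0$ we obtain (3.2).

*Extinction.* Join each ordered pair of pixels by the path that adjusts the coordinates one at a time, in their natural order. Every bond is used by at most $n^{d+1}/2$ of these paths. Hence
$$\sum_x|w(x)-\overline w_{Q_n}|\le n^{-d}\sum_{x,y}|w(x)-w(y)|\le\frac n2\,TV_{Q_n}(w).$$
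Since $\partial Q_n=\emptyset$, the set $Q_n$ is 1-solid. If $2M\ge128\,d\,\eta_n$, statement (3) follows from Proposition 4.3 with $\gamma=2M$. Otherwise it follows from the maximum principle. $\square$

#### Proof of Theorem 3.4

Both data have exactly $2n$ bonds with jump 10, and no other jumps. So their energies agree.

Theorem 3.1 applies to $u_{0n}$, with the partition into four rectangles. The squares $A$ and $B$ are not adjacent, and (2.2) gives
$$a_A'(0)=-3/5,\qquad a_B'(0)=-3/10.$$
Hence their values separate immediately.

We now write $u$ for $\widetilde u_n$. Let $H$ be the set of pixels with initial value 10. It is connected, with graph diameter at most $2n$, and it has at least $5n^2/9$ pixels. Its complement has two components, each with graph diameter at most $n$ and at least $n^2/5$ pixels.

Let $[0,T_n)$ be the maximal interval on which
$$\min_Hu-\max_{Q_n\setminus H}u>5,\qquad|\delta_eu|<\frac1n\quad\forall e\notin\partial H.\tag{5.13}$$
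We claim that $T_n>1$.

We use a sign argument in the spirit of the comparison principles of [5, 10]. Set $z:=-u'$ in $H$, and $z:=u'$ outside $H$. On $[0,T_n)$, the derivative $f_n'$ is negative on the bonds of $\partial H$ and positive on all other bonds. Differentiating (2.1), we see that $z$ solves a linear system with nonnegative off-diagonal coefficients. Since $z(0)\ge0$, we have $z\ge0$ on $[0,T_n)$.

Consider a bond $\{x,y\}$ with $u(x)>u(y)$, and let $U:=\{u\ge u(x)\}$. All fluxes across $\partial U$ have the same sign, so
$$n f_n(u(x)-u(y))\le-\sum_Uu'\le-\sum_Hu'=n\sum_{e\in\partial H}f_n(|\delta_eu|)\le\frac{2n^2}5.$$
The function $f_n$ is increasing on $[0,1/n]$, and $f_n(1/(2n))=2n/5$. It follows that
$$|\delta_eu|\le\frac1{2n}\qquad\forall e\notin\partial H.\tag{5.14}$$

Thus the oscillation is at most 1 on $H$, and at most $1/2$ on each component of the complement. By the same flux bound, the average on $H$ has speed at most 1, and the other two averages have speed at most 2. Therefore
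$$\min_Hu-\max_{Q_n\setminus H}u\ge10-3t-\frac32.$$
Together with (5.14), this shows that neither inequality in (5.13) can fail for $t\le1$. The claim is proved.

Fix $t\in(0,1]$, and take a subsequence of $\widetilde u_n(t)$ that converges in $L^2$. By (5.14), it converges uniformly in $A$ and in $B$, and the limit is Lipschitz continuous in each square. By Theorem 3.3 its gradient vanishes, so it is constant in each square. The two constants agree, because the corner pixels of $A$ and $B$ are joined by two bonds inside $H$. $\square$
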